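\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,parskip}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\twome}{2^{\omega}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\dbra}[1]{\llbracket #1\rrbracket}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\Wb}{\mathbf{W}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\Xib}{\mathbf{\Xi}}
\newcommand{\Ps}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\st}{st}

\title{Rank and incompressibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
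\maketitle

\begin{abstract}
For every countable ordinal $\alpha$ we obtain an incompressible tree of Cantor--Bendixson rank $\alpha$
that computes no incompressible tree of larger rank. In particular, an incompressible tree with infinitely
many paths need not compute a perfect one, which answers a question of Barmpalias and Zhang.
The construction can be iterated, and gives a strict hierarchy of length $\omega_1$ among the $\omega$-models of
weak weak K\"onig's lemma. It also gives a perfect incompressible tree that computes no member of any deep
$\Pi^0_1$ class.
\end{abstract}

\section{Introduction}
A binary tree is incompressible if its nodes cannot be compressed by more than a fixed number of bits.
The prefixes of a Martin-L\"of random real form such a tree, with a single path.
Infinitely many paths are much harder to come by: Barmpalias and Zhang \cite{BZdim} proved that only
the random reals above the halting problem compute pruned incompressible trees of unbounded width.

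The passage from finitely to infinitely many paths is the first step on a long scale. An infinite closed set
may be a convergent sequence, have any countable Cantor--Bendixson rank, or be perfect.
It was not known whether the later steps present any further obstacle to Turing reductions.
We decide whether
\begin{itemize}
\item every incompressible tree with infinitely many paths computes a perfect one
\item the corresponding existence principles are equivalent in second-order arithmetic
\item these trees owe their hardness to members of deep $\Pi^0_1$ classes that they compute.
\end{itemize}
All three answers are negative. Every step on the scale is an obstacle, and remains one when
trees of the lower rank may be requested repeatedly, each relative to the previous ones.

\subsection{Our contribution}\label{contribution}
We write $2^n$, $2^{\le n}$ for the strings of length $n$ and at most $n$, $\lambda$ for the empty string,
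$\dbra{V}$ for the reals with a prefix in $V$, and $\mu$ for the uniform measure on $\twome$.
The {\em deficiency} of a string $\sigma$ is $|\sigma|-K(\sigma)$, where $K$ is prefix-free complexity.
A {\em tree} is a set $T$ of strings closed under prefixes, and $[T]$ is its set of paths.
Following \cite{BZdim,BZgrowth}, a nonempty tree $T$ is
\begin{itemize}
\item {\em incompressible} if the deficiencies of its nodes are bounded
\item {\em path-random} if all its paths are Martin-L\"of random, and {\em positive} if $\mu([T])>0$
\item {\em pruned} if every node lies on a path, and {\em perfect} if in addition no path is isolated
\item {\em proper} if $|T\cap 2^n|$ is unbounded, and {\em effectively proper} if $|T\cap 2^n|\ge g(n)$ for a
computable {\em order} $g$, that is, a nondecreasing unbounded function.
\end{itemize}
The {\em rank} of a closed set $C\subseteq\twome$ is the least $\alpha$ such that the Cantor--Bendixson derivative
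$C^{(\alpha)}$ is finite, and is $\infty$ if $C$ is uncountable. The rank of $T$ is that of $[T]$.
So a pruned tree is proper iff its rank is at least 1, and perfect trees have rank $\infty$.

\begin{thm}\label{thmrank}
For each countable ordinal $\alpha$ there is a pruned incompressible tree $T$ of rank $\alpha$ such that
every $T$-c.e.\ incompressible tree has rank at most $\alpha$. In particular, some proper pruned incompressible
tree computes no perfect path-random tree.
\end{thm}

The second statement answers question (c) of \cite[\S1]{BZgrowth}, which was settled there for reductions
with a computable bound on the oracle-use.

The same problem arises in reverse mathematics. Barmpalias and Wang \cite{BW}, following Chong, Li, Wang and
Yang \cite{CLWY}, compared the statements that every positive tree has a positive perfect subtree ($\Ps^+$),
a perfect subtree ($\Ps$), an infinite sequence of distinct paths ($\Ps^-$), and a path ($\mathsf{WWKL}$).
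Over $\mathsf{RCA}_0$ these lie below weak K\"onig's lemma:
\begin{equation}\label{chain}
\mathsf{WKL}\ \to\ \Ps^+\ \to\ \Ps\ \to\ \Ps^-\ \to\ \mathsf{WWKL}.
\end{equation}
They showed that the first, second and fourth implications are strict.
We show that the third is strict, and that uncountably many levels lie inside it.
Say that an $\omega$-model satisfies $\Ps_\alpha$ if each positive tree in it has a pruned subtree in the model
whose rank is at least $\alpha$.

\begin{thm}\label{thmmodels}
$\mathsf{RCA}_0+\Ps^-+\neg\Ps$ has an $\omega$-model. More generally, for each countable ordinal $\alpha$
some $\omega$-model of $\mathsf{RCA}_0$ satisfies $\Ps_\alpha$ but not $\Ps_{\alpha+1}$.
\end{thm}

For a $\Pi^0_1$ class $C$ let $C_n$ be the set of $n$-bit prefixes of its members. The class is {\em deep},
in the sense of Bienvenu and Porter \cite{BP}, if $\sum_{\sigma\in C_n}2^{-K(\sigma)}\le 2^{-g(n)}$ for a
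computable order $g$. It was shown in \cite{BZdim} that some perfect incompressible trees are not members
of deep classes. We obtain this for the whole lower cone of a tree.

\begin{thm}\label{thmdeep}
Some perfect incompressible tree computes no member of any deep $\Pi^0_1$ class, and hence no effectively proper
pruned incompressible tree. Moreover $\mathsf{RCA}_0+\Ps$ has an $\omega$-model that is disjoint from every
deep $\Pi^0_1$ class.
\end{thm}

The three theorems are consequences of the following.

\begin{thm}\label{main}
Let $\alpha$ be a countable ordinal or $\infty$. There is a countable Turing ideal $\II$ such that:
\begin{enumerate}[(i)]
\item each positive tree in $\II$ has a pruned subtree of rank $\alpha$ in $\II$, which is perfect if $\alpha=\infty$
\item each incompressible tree that is c.e.\ in a member of $\II$ has rank at most $\alpha$
\item $\II$ is disjoint from every deep $\Pi^0_1$ class.
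\end{enumerate}
\end{thm}

The trees in (ii) may have deadends. They include the tree of prefixes of any array of reals in $\II$
with bounded deficiency. So for $\alpha=1$ such an array has only finitely many accumulation points.

In \S\ref{sectame} we define a property of oracles, tameness, which implies (ii) and (iii).
In \S\ref{secgeneric} we show that it survives the addition of a generic tree of rank $\alpha$.
This rests on a theorem of probability, proved in \S\ref{seclocal}: the reals that a random sample from a large
set certifies as incompressible are determined by the individual points of the sample, a bounded number for each.
The stated theorems are derived in \S\ref{secmodels}.

\subsection{Relevant literature}
The separation of ranks 0 and 1 is known. That sufficiently random oracles do not compute wide incompressible trees
was shown for effectively proper trees in \cite{BP}, for perfect trees in \cite{HJS,BW}, for arrays in \cite{BW},
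and under the optimal randomness hypothesis for proper trees in \cite{BZdim}.
At the other end of \eqref{chain}, positive pruned incompressible trees need not have PA degree \cite{BW,GMN},
and perfect ones need not compute positive ones \cite{BW}. Jumps of perfect subtrees are studied in \cite{Wang}.

The closest result to Theorem \ref{thmrank} is in \cite{BZgrowth}, where the problem is presented as an analogue
for trees of the extraction of Hausdorff dimension \cite{Miller}. There Barmpalias and Zhang build an effectively proper
incompressible tree that computes no perfect path-random tree with computably bounded use.
The idea that each input path should account for boundedly many output paths is already present in their
analysis of hitting costs, which relies on the bound on the use. Our trees defeat all reductions, but they are not
effectively proper. The same paper shows that perfect incompressible trees with a computable rate of branching
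can almost surely be made denser. By Theorem \ref{thmdeep}, some perfect incompressible trees cannot be brought up
to any computable rate.

We borrow several methods. Forcing with finite trees inside closed sets of positive measure is used in \cite{CLWY,BW}.
Choosing a bias at which Friedgut's theorem applies to a monotone set is a device of Dinur and Safra \cite{DS}.
Conditioning on sub-$\sigma$-algebras of an ultraproduct, in place of a regularity lemma, follows Elek and
Szegedy \cite{ES}. Noncomputable ordinals are handled by the method of Richter \cite{Richter}.
For background on randomness see \cite{DH}.

\section{Tame oracles}\label{sectame}
We define the property that will be preserved, and find an oracle from which to start.
Fix $\alpha$ as in Theorem \ref{main}. We use the fact that
\begin{equation}\label{rankclosure}
\text{rank $\le\alpha$ is preserved by closed subsets, finite unions and continuous images.}
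\end{equation}
The last part holds since $g(C)^{(\beta)}\subseteq g(C^{(\beta)})$ for continuous $g$, by induction on $\beta$ and compactness.

A {\em family} is a set of finite sets of strings. Let $W_n:=2^{\le n}-\{\lambda\}$.

\begin{defi}
An {\em $(n,m)$-scheme} is a pair of continuous maps $b:\twome\to 2^{\le n}$ and $\chi:\twome\to\{1,\dots,m\}$
such that $b(a)$ is a prefix of $a$ for each $a$. For $c:W_n\to\{0,\dots,m\}$ let
\[
U(c):=\{a: b(a)\ne\lambda\ \wedge\ c(b(a))=\chi(a)\}.
\]
Given a family $\VV$ and a sequence $E$ of closed sets $E_0\subseteq E_1\subseteq\cdots$, the scheme is
\begin{itemize}
\item {\em covered by $\VV$} if for each $c$ there is $V\in\VV$ with $U(c)\subseteq\dbra{V}$
\item {\em controlled by $E$} if $a\restr_n$ has an extension in $E_h$ whenever $|b(a)|=h<n$.
\end{itemize}
The family $\VV$ is {\em $(m,E)$-rich} if for each $n\ge1$ it covers an $(n,m)$-scheme controlled by $E$.
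It is {\em $\alpha$-rich} if this holds for some $m$ and some $E$ whose terms have rank at most $\alpha$.
\end{defi}

Thus $b$ cuts the space into blocks, $\chi$ divides each block into $m$ colors, and $c$ selects at most one color
from each block. The block labeled $\lambda$ is never selected. Control says that this block, and the other blocks
with short labels, lie near the sets $E_h$. Any family that contains a rich family is rich.

A family is {\em $d$-large} if it contains every finite set whose members all have deficiency $>d$.
An oracle $z$ {\em samples} a $\Pi^0_1$ class $C$ if it computes a sequence of rational probability distributions
$\rho_n$ on $2^n$ with $\inf_n\rho_n(C_n)>0$.

\begin{defi}
An oracle $z$ is {\em $\alpha$-tame} if
\begin{enumerate}[(T1)]
\item for each $d$, every $d$-large $\Pi^0_1(z)$ family is $\alpha$-rich
\item $z$ samples no deep $\Pi^0_1$ class.
\end{enumerate}
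\end{defi}

\begin{lem}\label{tameuse}
If $z$ is $\alpha$-tame then every $z$-c.e.\ incompressible tree has rank at most $\alpha$, and $z$ computes no
member of a deep $\Pi^0_1$ class.
\end{lem}
\begin{proof}
Let $R$ be a $z$-c.e.\ tree with deficiencies at most $d$. The family $\VV:=\{V:V\cap R=\emptyset\}$ is
$\Pi^0_1(z)$ and $d$-large, so it is $(m,E)$-rich for some $m,E$ with $E_0$ of rank at most $\alpha$.
Let $a\in[R]$, and let $(b,\chi)$ be an $(n,m)$-scheme that witnesses richness.
Since $a$ has no prefix in any $V\in\VV$, it is in no $U(c)$. Hence $b(a)=\lambda$, and $a\restr_n$ has an
extension in $E_0$. As $n$ is arbitrary, $[R]\subseteq E_0$.
The second claim holds because an oracle that computes a member of $C$ samples $C$.
\end{proof}

We write $\Pi^0_1(z)$ families as $\VV_\Psi^z:=\{V:\Psi(z;V)\uparrow\}$, where $\Psi$ is a Turing functional.
The letter $\Phi$ ranges over functionals such that $\Phi(z;n)$, when defined, is a rational probability
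distribution on $2^n$.

\begin{lem}\label{start}
Some $\alpha$-tame oracle computes a pruned tree $S$ of rank $\alpha$, which is perfect if $\alpha=\infty$.
\end{lem}
\begin{proof}
We first show that $\emptyset$ is 0-tame. Let $\VV$ be a $d$-large $\Pi^0_1$ family.
We claim that for some $j\ge 1$ it contains all finite $V$ with $\sum_{\sigma\in V}2^{-|\sigma|}\le 4^{-j}$.
Otherwise we can compute a counterexample $V_j$ for each $j$. By the Kraft--Chaitin theorem the members of $V_j$
have deficiency at least $j-O(1)$, which contradicts largeness.

Given such $j$, let $m:=4^j$ and $b(a):=a\restr_n$, and let $\chi(a)$ encode the next $2j$ bits of $a$.
Each $U(c)$ is generated by at most $2^n$ strings of length $n+2j$. So $\VV$ is $(m,E)$-rich with all $E_h$ empty.

Suppose that a computable $(\rho_n)$ samples a class $C$ which is deep via $g$. Choose a computable increasing $(n_j)$
with $g(n_j)\ge 2j$. The coding theorem for $\sum_{j\ge1}2^{-j}\rho_{n_j}$ gives
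$2^{-j}\rho_{n_j}(C_{n_j})=O(4^{-j})$, a contradiction.

If $\alpha$ is 0 or $\infty$, take the empty oracle and let $S$ consist of the prefixes of $0^\omega$ or of all strings,
respectively. In the remaining cases we find a 0-tame $z$ that computes a well-order of type $\alpha$.
For finite $\alpha$ take $z=\emptyset$.

For infinite $\alpha$ we build a bijection from $\Nat$ to $\alpha$ by finite extensions, and let $z$ be the induced order
on $\Nat$. A finite injective sequence $p$ in $\alpha$ induces a finite order $z_p$. For fixed $p$ the set
$\{z_q:q\supseteq p\}$ is computable, since it is determined by the sizes of the finitely many intervals into which
$p$ cuts $\alpha$. Between steps that ensure surjectivity, we treat the following requirements.
\begin{itemize}
\item Given $\Psi,d$, extend $p$ if possible so that $\Psi$ halts on some $V$ whose members have deficiency $>d$.
Then $\VV^z_\Psi$ is not $d$-large. If this is impossible then $\{V:\forall q\supseteq p,\ \Psi(z_q;V)\uparrow\}$
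is a $d$-large $\Pi^0_1$ family. It is therefore 0-rich, and it is contained in $\VV_\Psi^z$.
\item Given $\Phi$, a deep class $C$ and a rational $\delta>0$, extend $p$ to $q$ so that for some $n$, either
$\Phi(z_q;n)$ gives $C_n$ probability $<\delta$, or $\Phi(\cdot\,;n)$ diverges on all extensions of $q$.
If there were no such $q$, a search through $\{z_q:q\supseteq p\}$ would sample $C$ computably.
\end{itemize}
The resulting $z$ is 0-tame, and so $\alpha$-tame.

Finally let $(l_i)$ be a computable list of the elements of the well-order, in which each occurs infinitely often.
Let $S$ consist of the prefixes of $0^\omega$ and of the reals
\[
0^{i_1}1\cdots 0^{i_j}1\,0^\omega
\quad\text{where $j\ge 1$ and $l_{i_1}>\cdots>l_{i_j}$ in the well-order.}
\]
Then $S\le_T z$ is pruned and, by well-foundedness, has no other paths. By induction on $\beta\le\alpha$,
the set $[S]^{(\beta)}$ consists of $0^\omega$ and the displayed reals whose last label $l_{i_j}$ has position at least
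$\beta$ in the well-order. So $S$ has rank $\alpha$.
\end{proof}

\section{Localization of rich families}\label{seclocal}
In this section we attach a set of large measure to each member of a rich family, and keep only the members
whose set contains a given tuple of reals. We show that richness survives. No computability is involved.

\begin{thm}\label{local}
Let $\VV$ be $(m,E)$-rich, let $\nu$ be a Borel probability measure on $\twome$, and let $0<\eps<1/3$.
For each $V\in\VV$ let $Q_V$ be a Borel set with $\nu(Q_V)\ge1-\eps$. For $Y=(y_1,\dots,y_k)$ put
\[
\VV_Y:=\{V\in\VV: y_1,\dots,y_k\in Q_V\}.
\]
There are a closed set $M$ with $\nu(M)\ge1-3\eps$, continuous maps $g_j:M\to\twome$ for $j\in\Nat$, and an increasing sequence $(r_h)$
such that for each $k\ge1$ and $\nu^k$-almost every $Y\in M^k$ the family $\VV_Y$ is $(2m,E^Y)$-rich, where
\[
E^Y_h:=E_{r_h}\cup\{g_j(y_i): j<r_h,\ 1\le i\le k\}.
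\]
\end{thm}

It is essential that each new exceptional point depends on a single $y_i$, and that $M$, $(g_j)$, $(r_h)$ and the
number of colors do not depend on $k$.

\subsection{Juntas and ultraproducts}
Let $A,W$ be finite, let $\pi$ be a probability distribution on $A$, and let $D\subseteq A^W$.
A coordinate $w$ is {\em pivotal} at $c\in A^W$ if some change of $c(w)$ alters the membership of $c$ in $D$.
Let $\Inf_\pi(D)$ be the expected number of pivotal coordinates under $\pi^W$.
This is an upper bound for the total influence as defined in \cite{OD}. We need Friedgut's theorem \cite{Friedgut}
in its form for finite product spaces \cite[\S10.3]{OD}.

\begin{thm}[Friedgut]\label{friedgut}
For all $\kappa,t,\eta>0$ there is $r$ with the following property. If each element of $A$ has $\pi$-probability
at least $\kappa$ and $\Inf_\pi(D)\le t$, then $\pi^W(D\triangle D')\le\eta$ for some $D'\subseteq A^W$ that depends on
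at most $r$ coordinates.
\end{thm}

Fix a nonprincipal ultrafilter on the positive integers. In an ultraproduct of probability spaces, an {\em internal}
set or map is an ultraproduct of measurable sets or maps. A set is {\em measurable} if it belongs to the
$\sigma$-algebra generated by the internal sets. We use the following standard facts \cite{Loeb,Keisler}.
\begin{itemize}
\item The ultralimit of the measures extends to a probability measure $\Pr$ on the measurable sets,
and each measurable set differs from an internal set by a null set.
\item The product of two ultraproducts is given the measure that it carries as the ultraproduct of the product spaces.
Sections of measurable sets are measurable, and Fubini's theorem holds.
\end{itemize}
Let $\Xb$ be the ultrapower of $(\twome,\nu)$, and let $\st:\Xb^k\to(\twome)^k$ take ultralimits.
For Borel $B\subseteq(\twome)^k$ with ultrapower ${}^*B$,
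\begin{equation}\label{stpart}
\Pr\big({}^*B\ \triangle\ \st^{-1}(B)\big)=0.
\end{equation}
Indeed, if $B_0\subseteq B\subseteq B_1$ with $B_0$ closed and $B_1$ open, both sets lie between ${}^*B_0$ and ${}^*B_1$,
and $\nu^k(B_1-B_0)$ can be made arbitrarily small.

\subsection{Local sets}
Assume the hypotheses of Theorem \ref{local}. For each $N\ge1$ fix an $(N,m)$-scheme $(b_N,\chi_N)$ that is covered by
$\VV$ and controlled by $E$. Let $U_N(c)$ be its selected sets, and choose $V_N(c)\in\VV$ with
$U_N(c)\subseteq\dbra{V_N(c)}$. For $Y\in(\twome)^k$ let
\[
D_N(Y):=\{c\in\{0,\dots,m\}^{W_N}:\ \exists V\in\VV_Y,\ U_N(c)\subseteq\dbra{V}\}.
\]
Since $\VV$ is countable, $Y\mapsto D_N(Y)$ is Borel.

Let $\pi_p$ give probability $1-p$ to 0 and $p/m$ to each of $1,\dots,m$. The set $D=D_N(Y)$ is closed under replacing
entries by 0. So at a pivotal coordinate the value 0 gives a member of $D$, and at least one other value does not.
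Differentiating one coordinate at a time, as in the Margulis--Russo formula, we get
\[
-\frac{d}{dp}\,\pi_p^{W_N}(D)\ \ge\ \frac1m\Inf_{\pi_p}(D)
\quad\text{and so}\quad
\int_0^1\Inf_{\pi_p}(D)\,dp\le m.
\]
Hence we can choose $p_N\in[1/2,3/4]$ with
\begin{equation}\label{infbound}
\sum_{k\ge1}2^{-k}\int\Inf_{\pi_{p_N}}\big(D_N(Y)\big)\,d\nu^k(Y)\ \le\ 4m.
\end{equation}

We realize $\pi_{p_N}$ on a space that admits translations. Identify $\ZZ_{2m}$ with $\{1,\dots,2m\}$ and let
$A:=\ZZ_{2m}\times\{0,1\}$. In $\Xi_N:=A^{W_N}$ let all components of all coordinates $\xi(w)=(s,t)$ be independent, with $s$ uniform and
$t=1$ with probability $2p_N-1$. Put
\[
c_\xi(w):=\begin{cases} s&\text{if } s\le m\\ s-m&\text{if } s>m\text{ and }t=1\\ 0&\text{otherwise.}\end{cases}
\]
Then $c_\xi$ has distribution $\pi_{p_N}^{W_N}$. For $\gamma:W_N\to\ZZ_{2m}$ let $\xi+\gamma$ be obtained by adding $\gamma$
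to the first components of $\xi$. This operation preserves the measure.

Let $\Wb,\Xib$ be the ultraproducts of the $W_N,\Xi_N$, so each $\xi\in\Xib$ is an internal map from $\Wb$ to $A$.
Each nonempty string is an element of $\Wb$. We call these elements {\em standard}; the others have infinite length.
Let $H\subseteq\Xib\times\Xb$ and $\Db_k\subseteq\Xib\times\Xb^k$ be the ultraproducts of
\[
\{(\xi,y): y\in Q_{V_N(c_\xi)}\}\quad\text{and}\quad\{(\xi,Y): c_\xi\in D_N(Y)\}.
\]
For measurable $G\subseteq\Xib\times\Xb$ let
\[
G^{[k]}:=\{(\xi,y_1,\dots,y_k):\ \forall i,\ (\xi,y_i)\in G\}
\]
and call $G$ {\em safe} if $G^{[k]}-\Db_k$ is null for all $k\ge1$. Safety is not affected by null modifications.
By the definitions $H^{[k]}\subseteq\Db_k$, so $H$ is safe, and $\Pr(H)\ge1-\eps$.

Let $\LL_k$ be the $\sigma$-algebra on $\Xib\times\Xb^k$ generated by the internal subsets of $\Xb^k$ and the maps
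$(\xi,Y)\mapsto\xi(u(Y))$, where $u:\Xb^k\to\Wb$ is internal. Its members, the {\em local} sets, consult only
countably many coordinates of $\xi$ for each $Y$. Similarly let $\LL_0$ be the $\sigma$-algebra on $\Xib$ generated
by the maps $\xi\mapsto\xi(w)$ for $w\in\Wb$.

\begin{lem}\label{Dlocal}
Each $\Db_k$ differs by a null set from some $\Db'_k\in\LL_k$.
\end{lem}
\begin{proof}
Let $\eta>0$. By \eqref{infbound} and Markov's inequality, $\Inf_{\pi_{p_N}}(D_N(Y))\le 2^{k+2}m/\eta$ outside a set
of $Y$ of measure at most $\eta$. All probabilities of $\pi_{p_N}$ are at least $1/(4m)$.
So Theorem \ref{friedgut} approximates these $D_N(Y)$ within $\eta$ using $r$ coordinates, with $r$ independent
of $N$ and $Y$. For fixed $N$ there are finitely many possibilities for $D_N(Y)$, so the approximations can be chosen
as Borel functions of $Y$. In the ultraproduct, $\Db_k$ is therefore within $2\eta$ of a set
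\[
\{(\xi,Y):\ (\xi(u_1(Y)),\dots,\xi(u_r(Y)))\in B(Y)\}
\]
where $u_1,\dots,u_r$ are internal and $B$ is an internal map into the finite power set of $A^r$. This set is in $\LL_k$.
Let $\Db'_k$ be the limit superior of these sets for $\eta=2^{-j}$.
\end{proof}

The choice of $Q_V$ is arbitrary, so $H$ need not be local. Since the $\Db_k$ are local up to null sets, it can be replaced by
a set that is.

\begin{lem}\label{safelocal}
There is a safe set $G\in\LL_1$ with $\Pr(G)\ge1-\eps$.
\end{lem}
\begin{proof}
Let $\mathcal{B}$ be the $\sigma$-algebra on $\Xib\times\Xb$ generated by $\LL_1$ and the internal subsets of $\Xib$.
Let $q$, with $0\le q\le1$, be the conditional expectation of $1_H$ given $\mathcal{B}$. Since $H$ is safe,
\[
\int\big(1-1_{\Db'_k}(\xi,Y)\big)\prod_{i=1}^k1_H(\xi,y_i)=0.
\]
We replace the factors $1_H(\xi,y_i)$ by $q(\xi,y_i)$ one at a time. To treat factor $i$, fix all $y_j$ with $j\ne i$.
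The corresponding section of $\Db'_k$ is in $\LL_1$, and the factors with $j\ne i$ are measurable functions of $\xi$
alone. So the function that multiplies $1_H(\xi,y_i)$ is $\mathcal{B}$-measurable, and by Fubini's theorem the
replacement does not change the integral. Hence
\[
\int\big(1-1_{\Db'_k}(\xi,Y)\big)\prod_{i=1}^kq(\xi,y_i)=0.
\]
So $H_1:=\{q>0\}\in\mathcal{B}$ is safe, and $\Pr(H_1)\ge\int q\ge1-\eps$.

The set $H_1$ involves countably many generators of $\mathcal{B}$. So we can write
\[
H_1=\{(\xi,y):(\theta(\xi),\psi(\xi,y))\in B\}
\]
where $\theta:\Xib\to[0,1]$ is measurable, $\psi:\Xib\times\Xb\to[0,1]$ is $\LL_1$-measurable and $B$ is Borel.
We remove $\theta$ by resampling it. Let $v\mapsto\Theta(\xi,v)$, for $v\in(0,1)$, be the quantile function of a regular
conditional distribution of $\theta$ given $\LL_0$. Then $\Theta$ is measurable for the product of $\LL_0$ and the
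Borel sets. If $v$ is uniform and independent of $\xi$, and $\phi$ is $\LL_0$-measurable, then
$(\Theta(\xi,v),\phi(\xi))$ has the same distribution as $(\theta(\xi),\phi(\xi))$. Put
\[
G_v:=\{(\xi,y):(\Theta(\xi,v),\psi(\xi,y))\in B\}\in\LL_1.
\]
For each fixed $Y$, the map
$\phi(\xi):=\big(1_{\Db'_k}(\xi,Y),\psi(\xi,y_1),\dots,\psi(\xi,y_k)\big)$ is $\LL_0$-measurable.
Applying the equality of distributions and integrating over $Y$, we get
\[
\int_0^1\Pr\big(G_v^{[k]}-\Db'_k\big)\,dv=\Pr\big(H_1^{[k]}-\Db'_k\big)=0
\quad\text{and}\quad
\int_0^1\Pr(G_v)\,dv=\Pr(H_1).
\]
So $G_v$ is safe for almost all $v$, and $\Pr(G_v)\ge1-\eps$ for a set of $v$ of positive measure.
\end{proof}

Next we list the coordinates that $G$ consults, so that the lists of different points agree where they overlap.

\begin{lem}\label{coords}
There are a safe set $G$ with $\Pr(G)\ge1-\eps$ and internal maps $f_j:\Xb\to\Wb$, $j\in\Nat$, such that the
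following hold for $J_r(y):=\{f_j(y):j<r\}$ and $J(y):=\bigcup_rJ_r(y)$.
\begin{enumerate}[(a)]
\item $G$ is in the $\sigma$-algebra generated by the internal subsets of $\Xb$ and the maps $\xi(f_j(y))$.
\item Each standard string is the value of a constant $f_j$. For almost all $y$ and all $r$, the standard members of
$J_r(y)$ have length at most $r$.
\item For almost all $(y,y')$ and all $r$, we have $J(y)\cap J_r(y')\subseteq J_r(y)$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $G$ from Lemma \ref{safelocal}. Then (a) holds with some sequence $(u_j)$ of internal maps in place of $(f_j)$.
Let $I$ be the countable set of all $w\in\Wb$ that are standard or satisfy $\Pr(u_j^{-1}(w))>0$ for some $j$.
List $I$ as $w_0,w_1,\dots$ with the standard strings in order of length, so that $|w_j|\le j+1$ when $w_j$ is standard.

Let $f_{2j}$ be constant with value $w_j$. Choose an internal set that differs from $u_j^{-1}(I)$ by a null set, and let
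$f_{2j+1}$ be $w_0$ on this set and $u_j$ elsewhere. On $u_j^{-1}(w_i)$ we have $u_j=f_{2i}$, and almost everywhere outside
$u_j^{-1}(I)$ we have $u_j=f_{2j+1}$. So (a) holds after a null modification of $G$.

The map $f_{2j+1}$ takes each value other than $w_0$ on a null set. As $w_0$ is the value of $f_0$, this gives (b).
For (c), fix $y$. Since $J(y)$ is countable, for almost all $y'$ each $f_{2j+1}(y')$ is either $w_0$ or outside
$J(y)$. The maps with even index are constant, so the inclusion holds for these $y'$. Now apply Fubini's theorem.
\end{proof}

\subsection{Translations}
Fix $G$ and $(f_j)$ as in Lemma \ref{coords}, and let
\[
\delta_h:=\eps\cdot2^{-h-2}\cdot(2m)^{-2^{h+2}}.
\]
By (a) and (b) there is an increasing sequence $(r_h)$ such that
\begin{itemize}
\item $W_h\subseteq J_{r_h}(y)$ for all $y$
\item $\Pr(G\triangle G_h)\le\delta_h$ for a measurable set $G_h$ in which the membership of $(\xi,y)$ depends only on $y$ and
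the restriction of $\xi$ to $J_{r_h}(y)$.
\end{itemize}
For $n\ge0$, $Y\in\Xb^k$ and $w\in\Wb$ define
\[
\beta_{n,Y}(w):=w\restr_\ell
\quad\text{where}\quad
\ell:=\min\Big(\big\{h<n:\ w\in\textstyle\bigcup_iJ_{r_h}(y_i)\big\}\cup\{n\}\Big).
\]
The first property of $(r_h)$ ensures $\ell\le|w|$. This map will merge the blocks of the given schemes into blocks
with labels in $2^{\le n}$. For $e:W_n\to\ZZ_{2m}$, extended by $e(\lambda):=0$, let
\[
\tau_{n,e}(\xi,Y):=(\xi+e\circ\beta_{n,Y},\ Y).
\]
Only finitely many $f_j$ are involved, so $\tau_{n,e}$ is an ultraproduct of maps that translate $\xi$ by a Borel
function of $Y$. Hence it preserves the measure on $\Xib\times\Xb^k$. For $n=0$ it is the identity.

\begin{lem}\label{translate}
There are $\xi\in\Xib$ and a measurable $Z\subseteq\Xb$ with $\Pr(Z)\ge1-2\eps$ such that for each $k\ge1$ and
almost all $Y\in Z^k$:
\begin{equation}\label{alltrans}
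\tau_{n,e}(\xi,Y)\in\Db_k\quad\text{for all $n$ and all $e:W_n\to\ZZ_{2m}$.}
\end{equation}
\end{lem}
\begin{proof}
Consider first $k=1$, and let $G':=\bigcap_{n,e}\tau_{n,e}^{-1}(G)$. Given $n\ge1$ and $e$, let $e'$ be the restriction
of $e$ to $W_{n-1}$. The maps $\beta_{n,y}$ and $\beta_{n-1,y}$ agree on $J_{r_{n-1}}(y)$, so $G_{n-1}$ has the same
preimage under $\tau_{n,e}$ and $\tau_{n-1,e'}$. Therefore
\[
\Pr\big(\tau_{n,e}^{-1}(G)\ \triangle\ \tau_{n-1,e'}^{-1}(G)\big)\le2\delta_{n-1}.
\]
Each point of $G-G'$ lies in one of these symmetric differences, and for each $n$ there are fewer than
$(2m)^{2^{n+1}}$ choices of $e$. So $\Pr(G-G')\le\sum_{n\ge1}\eps2^{-n}=\eps$ and $\Pr(G')\ge1-2\eps$.

Now let $k$ be arbitrary. By Lemma \ref{coords}(c), for almost all $Y$ the maps $\beta_{n,Y}$ and $\beta_{n,y_i}$ agree on
$J(y_i)$, for all $n$ and $i$. By (a), the membership of $(\xi,y_i)$ in $G$ depends only on $y_i$ and the restriction
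of $\xi$ to $J(y_i)$. So $\tau_{n,e}$ maps almost every point of $(G')^{[k]}$ into $G^{[k]}$.
Since $G$ is safe and $\tau_{n,e}$ preserves the measure, it maps almost every such point into $\Db_k$.

There are countably many triples $k,n,e$. By Fubini's theorem, for almost all $\xi$ the section
$Z:=\{y:(\xi,y)\in G'\}$ satisfies \eqref{alltrans} for all $k$ and almost all $Y\in Z^k$.
Choose such a $\xi$ with $\Pr(Z)\ge1-2\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
Fix $\xi,Z$ as in Lemma \ref{translate}, and remove from $Z$ the null set on which Lemma \ref{coords}(b) fails.
We turn the translations into schemes, and then return from $\Xb$ to $\twome$.

Let $L$ range over the countably many tuples $(L_h)_{h<n}$ with $n\ge1$ and $L_h\subseteq2^n$.
Let $B_k(L)$ be the set of $Y\in(\twome)^k$ such that $\VV_Y$ covers an $(n,2m)$-scheme $(b',\chi')$ with
\begin{equation}\label{Lcontrol}
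|b'(a)|=h<n\ \Rightarrow\ a\restr_n\in L_h.
\end{equation}
There are countably many schemes, so $B_k(L)$ is Borel. Say that a sequence $(a_j)$ of reals {\em fits} $L$ if
\[
E_{r_h}\cup\{a_j:j<r_h\}\subseteq\dbra{L_h}\quad\text{for all }h<n.
\]
If $w\in\Wb$ is represented by $(w_N)$, let $\overline{w}$ be the ultralimit of the reals $w_N0^\omega$. Put
\[
\bar f(y):=\big(\overline{f_j(y)}\big)_{j\in\Nat}
\quad\text{and}\quad
Z_L:=\{y\in Z:\bar f(y)\text{ fits }L\}.
\]

{\bf Claim.} If $Y\in Z_L^k$ satisfies \eqref{alltrans} then $Y\in{}^*B_k(L)$.

Let $b,\chi,U$ be the ultraproducts of $b_N,\chi_N,U_N$, and let $s(w)$ be the first component of $\xi(w)$.
For $a\in\Xb$ with $b(a)\ne\lambda$ define
\[
b'(a):=\beta_{n,Y}(b(a))\quad\text{and}\quad\chi'(a):=\chi(a)-s(b(a))\ \text{ in }\ZZ_{2m}.
\]
If $b(a)=\lambda$ let $b'(a):=\lambda$ and $\chi'(a):=1$. These internal maps factor through $(b,\chi)$ and $b'(a)$ is a
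prefix of $a$, so $(b',\chi')$ is an ultraproduct of $(n,2m)$-schemes. By \L o\'s's theorem it suffices to check
covering and \eqref{Lcontrol} in the ultraproduct.

For covering, take one of the finitely many $e:W_n\to\{0,\dots,2m\}$. Read it modulo $2m$ and put
$\xi_e:=\xi+e\circ\beta_{n,Y}$. Suppose that $b'(a)\ne\lambda$ and $e(b'(a))=\chi'(a)$.
Then $b(a)\neq\lambda$, and the first component of $\xi_e(b(a))$ is $\chi(a)\in\{1,\dots,m\}$. So $c_{\xi_e}(b(a))=\chi(a)$.
Thus the set that $e$ selects in $(b',\chi')$ is contained in $U(c_{\xi_e})$.
By \eqref{alltrans} we have $(\xi_e,Y)\in\Db_k$, which says that $U(c_{\xi_e})$ is covered by a member of $\VV_Y$.

For \eqref{Lcontrol}, suppose that $|b'(a)|=h<n$ and let $w:=b(a)$. Either $w=\lambda$, or $w=f_j(y_i)$ for some $i$ and $j<r_h$.
If $w$ is empty or standard then $|w|\le r_h$ by Lemma \ref{coords}(b). As the given schemes are controlled by $E$,
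the string $a\restr_n$ has an extension in $E_{|w|}\subseteq E_{r_h}$, so it is in $L_h$.
Otherwise $a\restr_n=\overline{w}\restr_n$, which is in $L_h$ because $\bar f(y_i)$ fits $L$. This proves the claim.

Define a Borel measure by $\nu_L(B):=\Pr(Z_L\cap\st^{-1}(B))$. By \eqref{stpart} we have $\nu_L\le\nu$.
Let $X_L$ be the set on which a fixed Borel density of $\nu_L$ with respect to $\nu$ is positive. Then
\begin{equation}\label{hull1}
\st(y)\in X_L\quad\text{for almost all }y\in Z_L.
\end{equation}
The image under $\st$ of the restriction of $\Pr$ to $Z_L^k$ is $\nu_L^k$, since the two agree on rectangles.
By the claim and \eqref{stpart}, the complement of $B_k(L)$ is $\nu_L^k$-null. Hence
\begin{equation}\label{hull2}
Y\in B_k(L)\quad\text{for $\nu^k$-almost all }Y\in X_L^k.
\end{equation}
Consider the Borel set
\[
R:=\{(x,(a_j)):\ x\in X_L\text{ for every $L$ that $(a_j)$ fits}\}.
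\]
By \eqref{hull1} we have $(\st(y),\bar f(y))\in R$ for almost all $y\in Z$. So the projection of $R$ to its first coordinate,
which is analytic, has $\nu$-measure at least $1-2\eps$.
By the Jankov--von Neumann theorem \cite[18.1]{Kechris}, $R$ has a $\nu$-measurable uniformization.
By Lusin's theorem \cite[17.12]{Kechris}, this function is continuous on a closed subset $M$ of its domain with
$\nu(M)\ge1-3\eps$. Write it as $x\mapsto(g_j(x))_j$.

Let $Y\in M^k$ be outside the countably many null sets excluded in \eqref{hull2}. Given $n\ge1$, let $L_h$ be the set of
$n$-bit prefixes of members of $E_h^Y$, for $h<n$. Each sequence $(g_j(y_i))_j$ fits $L$, so $Y\in X_L^k$ and
$Y\in B_k(L)$. Thus $\VV_Y$ covers an $(n,2m)$-scheme controlled by $E^Y$, as required.\hfill$\square$

\section{Generic trees}\label{secgeneric}
We show that a tree of rank $\alpha$ can be placed inside any closed set of positive measure without loss of tameness.
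Throughout this section $z$ is $\alpha$-tame and $S\le_T z$ is a pruned tree of rank $\alpha$.

An {\em embedding} is a map $\iota$ from $S$ to strings that preserves strict extension and incomparability.
Let $T_\iota$ be the set of prefixes of its values. Then $T_\iota$ is pruned and $[T_\iota]$ is homeomorphic to $[S]$.
Also $T_\iota\le_T z\oplus\iota$, since $\sigma\in T_\iota$ iff $\sigma$ is a prefix of $\iota(s)$ for some
$s\in S\cap2^{|\sigma|}$.

\begin{thm}\label{preserve}
For each closed $Q_0$ with $\mu(Q_0)>0$ there is an embedding $\iota$ such that $[T_\iota]\subseteq Q_0$ and
$z\oplus\iota$ is $\alpha$-tame.
\end{thm}

\subsection{Conditions}
A {\em finite embedding} $F$ of {\em height} $l$ is defined in the same way, with domain $S\cap2^{\le l}$.
Its {\em leaves} are its values on $S\cap2^l$. It is {\em inside} a closed set $Q$ if each leaf has an extension in $Q$.
A computation with oracle $z\oplus F$ may query the embedding only on the domain of $F$.

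A {\em condition} is a pair $(F,Q)$, where $Q$ is closed and has positive measure above each leaf of $F$.
No effectiveness is required of $Q$. We say that
\begin{itemize}
\item $(F',Q')$ {\em extends} $(F,Q)$ if $F'\supseteq F$ and $Q'\subseteq Q$
\item $\iota$ {\em satisfies} $(F,Q)$ if $\iota\supseteq F$ and $[T_\iota]\subseteq Q$.
\end{itemize}
If $[T_\iota]\subseteq Q$ then the restriction of $\iota$ to each height is inside $Q$. Since the sets $Q$ are closed,
a descending sequence of conditions with unbounded heights determines an embedding that satisfies all of them.

Let $(F,Q)$ have height $l$, let $s_1,\dots,s_k$ list $S\cap2^{l+1}$, and let $\sigma_i:=F(s_i\restr_l)$.
Suppose that $y_i\in\dbra{\sigma_i}$, for $1\le i\le k$, are distinct points at which a closed set $Q'\subseteq Q$ has density 1.
Then for all large $t$
\begin{equation}\label{extend}
\text{setting $F'(s_i):=y_i\restr_t$ gives an extension $(F',Q')$ of $(F,Q)$ of height $l+1$.}
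\end{equation}

If $F$ has $k$ leaves, let $\nu_F$ be the average of the conditional measures $\mu(\,\cdot\mid\dbra{\sigma})$ over its leaves $\sigma$,
and let $\eps_F:=1/(5k)$. A set of $\nu_F$-measure at least $1-4\eps_F$ has positive measure above every leaf.
Call $(F,Q)$ {\em ample} if $\nu_F(Q)\ge1-\eps_F$ and each cylinder that meets $Q$ does so in positive measure.

Every condition has an ample extension: apply \eqref{extend} to density points of $Q$, and then delete from $Q$ the
cylinders in which it is null. If $(F,Q)$ is ample and $F'\supseteq F$ is inside $Q$, then $(F',Q)$ is a condition.

Fix $F$, and let $\Ac$ be a set of finite embeddings that extend $F$. A closed set {\em avoids} $\Ac$ if no member of
$\Ac$ is inside it. Call $\Ac$ {\em avoidable} if it is avoided by a closed set of $\nu_F$-measure at least $1-\eps_F$.

\begin{lem}\label{compact}
For $z$-c.e.\ sets $\Ac$, avoidability is a $\Pi^0_1(z)$ property of the index.
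\end{lem}
\begin{proof}
Consider the trees $R$ such that $\nu_F(\dbra{R\cap2^n})\ge1-\eps_F$ for all $n$, and no member of $\Ac$ has all its
leaves in $R$. For such $R$, the set $[R]$ witnesses avoidability. Conversely, the prefixes of the members of a witness form such a tree.
These trees form a $\Pi^0_1(z)$ class of sets of strings, uniformly in the index. By compactness its nonemptiness is $\Pi^0_1(z)$.
\end{proof}

\subsection{Preservation of tameness}
\begin{lem}\label{forceT1}
Given $\Psi$ and $d$, each condition has an extension $p$ for which one of the following holds.
\begin{enumerate}[(i)]
\item If $\iota$ satisfies $p$ then $\VV_\Psi^{z\oplus\iota}$ is not $d$-large.
\item There are sets $\mathcal{D}_n$, $n\ge1$, of conditions, each dense below $p$, such that
$\VV_\Psi^{z\oplus\iota}$ is $\alpha$-rich whenever $\iota$ satisfies a member of each $\mathcal{D}_n$.
\end{enumerate}
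\end{lem}
\begin{proof}
Pass to an ample extension $(F,Q)$, and let $\Ac_V:=\{F'\supseteq F:\Psi(z\oplus F';V)\downarrow\}$.
Suppose that for some $V$ whose members have deficiency $>d$, there is $F'\in\Ac_V$ inside $Q$. Then $p:=(F',Q)$ satisfies (i).

Otherwise $Q$ avoids all these $\Ac_V$, so the family
\[
\VV:=\{V:\Ac_V\text{ is avoidable}\}
\]
is $d$-large. It is $\Pi^0_1(z)$ by Lemma \ref{compact}. Since $z$ is $\alpha$-tame, $\VV$ is $(m,E)$-rich for some $m$ and some $E$ whose terms have
rank at most $\alpha$. For each $V\in\VV$ choose a closed witness $Q_V$ to avoidability, so that
\begin{equation}\label{forcesV}
\iota\supseteq F\ \wedge\ [T_\iota]\subseteq Q_V\ \Rightarrow\ V\in\VV_\Psi^{z\oplus\iota}.
\end{equation}
Apply Theorem \ref{local} with $\nu_F$ and $\eps_F$ to get $M$, $(g_j)$ and $(r_h)$.
Since $\nu_F(Q\cap M)\ge1-4\eps_F$, the pair $p:=(F,Q\cap M)$ is a condition. For $\iota$ satisfying $p$ put
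\[
E^\iota_h:=E_{r_h}\cup\bigcup_{j<r_h}g_j([T_\iota]).
\]
These sets are closed and nondecreasing in $h$, and by \eqref{rankclosure} they have rank at most $\alpha$.
Let $\mathcal{D}_n$ consist of the extensions $q$ of $p$ such that, for each $\iota$ satisfying $q$, the family
$\VV_\Psi^{z\oplus\iota}$ covers an $(n,2m)$-scheme controlled by $E^\iota$. It remains to show that $\mathcal{D}_n$ is dense below $p$.

Let $(F',Q')$ extend $p$, and let $\sigma_1,\dots,\sigma_k$ be associated with $F'$ as before \eqref{extend}.
Above the leaves of $F$ the measures $\nu_F$ and $\mu$ are equivalent. So $\prod_i(Q'\cap\dbra{\sigma_i})$ is a subset of $M^k$ of positive
$\nu_F^k$-measure. By Theorem \ref{local} and the Lebesgue density theorem, it contains a tuple $Y$ of distinct reals such that
\begin{itemize}
\item $\VV_Y$ is $(2m,E^Y)$-rich
\item each $y_i$ is a point of density 1 of $Q'$, and of each $Q_V$ that contains it.
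\end{itemize}
A scheme has finitely many selected sets. So some finite $\VV_0\subseteq\VV_Y$ covers an $(n,2m)$-scheme controlled by $E^Y$.
The closed set $Q'':=Q'\cap\bigcap_{V\in\VV_0}Q_V$ has density 1 at each $y_i$.
Use \eqref{extend} to get an extension $(F'',Q'')$ with leaves $y_i\restr_t$, where $t$ is so large that
\[
x\in M\cap\dbra{y_i\restr_t}\ \Rightarrow\ g_j(x)\restr_n=g_j(y_i)\restr_n
\quad\text{for all $i$ and all $j<r_n$.}
\]
Let $\iota$ satisfy $(F'',Q'')$. By \eqref{forcesV} the family $\VV_\Psi^{z\oplus\iota}$ contains $\VV_0$, so it covers the scheme.
Each leaf $y_i\restr_t$ extends to a path of $T_\iota$, which lies in $M$. So for $h<n$, each $n$-bit string with an extension in $E_h^Y$
has one in $E_h^\iota$. Hence the scheme is controlled by $E^\iota$, and $(F'',Q'')\in\mathcal{D}_n$.
\end{proof}

\begin{lem}\label{forceT2}
Given $\Phi$, a deep $\Pi^0_1$ class $C$ and a rational $\delta>0$, each condition has an extension $p$ with the following
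property for some $n$: if $\iota$ satisfies $p$, then $\Phi(z\oplus\iota;n)$ diverges or gives $C_n$ probability $<\delta$.
\end{lem}
\begin{proof}
Suppose that some condition has no such extension. We may take it to be ample, say $(F,Q)$ with $k$ leaves.
We show that $z$ samples $C$, contrary to (T2).

Call $B\subseteq2^n$ {\em plausible} if the set
\[
\Ac_{n,B}:=\{F'\supseteq F:\ \Phi(z\oplus F';n)\text{ converges and gives $B$ probability }<\delta\}
\]
is avoidable. This is a $\Pi^0_1(z)$ property of $n,B$ by Lemma \ref{compact}. By our supposition, for every $n$:
\begin{itemize}
\item $Q$ avoids $\Ac_{n,C_n}$, so $C_n$ is plausible
\item for each condition $(F,Q')$ with $Q'\subseteq Q$, there is $F'\supseteq F$ inside $Q'$ with $\Phi(z\oplus F';n)\downarrow$.
\end{itemize}
Fix $n$, and choose a closed witness $Q_B$ for each plausible $B\subseteq2^n$. Let $Y$ consist of one uniformly random real
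above each leaf of $F$. If $Y\subseteq Q$, let $Q_Y$ be the intersection of $Q$ with all the $Q_B$ that contain $Y$.
By the density theorem, $(F,Q_Y)$ is then almost surely a condition. In that case choose $F'\supseteq F$ inside $Q_Y$, depending only on
$Q_Y$, such that $\rho_Y:=\Phi(z\oplus F';n)$ is defined. For all other $Y$ let $\rho_Y$ be uniform.

Let $B$ be plausible. The probability that $Y\subseteq Q\cap Q_B$ is at least $1-2k\eps_F=3/5$.
Almost surely on this event, $F'$ is inside $Q_B$ and so $\rho_Y(B)\ge\delta$.
Thus the expectation of $\rho_Y$ gives each plausible set probability at least $3\delta/5$.

Hence some rational distribution $\rho_n$ on $2^n$ has $\rho_n(B)>\delta/2$ for all plausible $B$.
This is a $\Sigma^0_1(z)$ property of $n,\rho_n$, so $z$ can find such $\rho_n$ uniformly in $n$.
As $C_n$ is plausible, $z$ samples $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{preserve}]
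{\bf Construction.} Start with $(F_0,Q_0)$, where $F_0$ has height 0 and $F_0(\lambda)=\lambda$.
Build a descending sequence of conditions that carries out the following countably many tasks:
\begin{itemize}
\item increase the height infinitely often, using \eqref{extend}
\item apply Lemma \ref{forceT1} to each pair $\Psi,d$, and in case (ii) meet each $\mathcal{D}_n$ at a later stage
\item apply Lemma \ref{forceT2} to each triple $\Phi,C,\delta$.
\end{itemize}
Let $\iota$ be the union of the finite embeddings.

{\bf Verification.} The embedding $\iota$ satisfies every condition in the sequence. So $[T_\iota]\subseteq Q_0$,
and the second and third tasks give (T1) and (T2) for $z\oplus\iota$.
\end{proof}

\section{Trees and models}\label{secmodels}
We now prove the theorems of \S\ref{contribution}.

\begin{proof}[Proof of Theorem \ref{main}]
Take an $\alpha$-tame $z_0$ and a tree $S\le_T z_0$ from Lemma \ref{start}. Given an $\alpha$-tame $z_i\ge_T z_0$ and a positive tree $R_i\le_T z_i$,
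apply Theorem \ref{preserve} to $z_i$ and $[R_i]$. This gives an embedding $\iota_i$ of $S$ with $[T_{\iota_i}]\subseteq[R_i]$ such that
$z_{i+1}:=z_i\oplus\iota_i$ is $\alpha$-tame. By dovetailing, arrange that each positive tree computable from some $z_j$ occurs as some $R_i$.
Let
\[
\II:=\{x:\exists i,\ x\le_T z_i\}.
\]
The tree $T_{\iota_i}\in\II$ is pruned, so it is a subtree of $R_i$, and its set of paths is homeomorphic to $[S]$. This gives (i).
Clauses (ii) and (iii) follow from Lemma \ref{tameuse}.
\end{proof}

The reals whose prefixes all have deficiency at most 1 form a $\Pi^0_1$ class of positive measure.
Let $R$ be a computable tree with this set of paths. Every pruned subtree of $R$ is incompressible.
Write $\II_\alpha$ for the ideal of Theorem \ref{main}, and let $T_\alpha\in\II_\alpha$ be the subtree of $R$ given by clause (i).

\begin{proof}[Proof of Theorem \ref{thmrank}]
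The first statement holds for $T_\alpha$ by clause (ii). The tree $T_1$ is proper.
Suppose that it computes a perfect path-random tree $T$. Then $[T]$ is the union, over $d$, of the closed sets of paths whose prefixes
have deficiency at most $d$. By the Baire category theorem, one of these contains $[T]\cap\dbra{\sigma}$ for some $\sigma\in T$.
The nodes of $T$ comparable with $\sigma$ form a $T_1$-computable incompressible tree of rank $\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmodels}]
Being a Turing ideal, $\II_\alpha$ is an $\omega$-model of $\mathsf{RCA}_0$. It satisfies $\Ps_\alpha$ by clause (i).
For countable $\alpha$, clause (ii) shows that $\Ps_{\alpha+1}$ and $\Ps$ fail in it for the tree $R$.

It remains to check $\Ps^-$ in $\II_1$. A pruned tree $T$ of rank 1 has infinitely many nodes $\sigma$ with $\sigma0,\sigma1\in T$.
The leftmost paths through the corresponding $\sigma1$ are uniformly computable from $T$. They are distinct, since $\sigma$ is the last branching node at which
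its path turns right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdeep}]
Take $T_\infty$ and $\II_\infty$, and apply clauses (i) and (iii). An effectively proper pruned incompressible tree computes a member of a deep
$\Pi^0_1$ class by \cite[Theorem 7.7]{BP}, so $T_\infty$ computes no such tree.
\end{proof}

\section{Conclusion}
The obstacle that separates a random real from a proper incompressible tree recurs at every countable rank.
As a result all implications in \eqref{chain} are strict, with a hierarchy of length $\omega_1$ between $\Ps^-$ and $\Ps$ in $\omega$-models.

Theorem \ref{thmdeep} bears on the problem, raised in \cite{BZdim}, of defining depth for $\Pi^0_2$ classes.
The perfect trees with deficiencies at most 1 form such a class. Any definition under which it is deep must admit Turing degrees
that bound no member of a deep $\Pi^0_1$ class.

Our trees branch only after waiting for closed sets to become dense, and so they have no computable rate of growth.
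We do not know whether the first separation can be combined with such a rate, as it can for reductions with computably bounded use \cite{BZgrowth}.
\begin{quote}
{\em Question.} Is there an effectively proper pruned incompressible tree that computes no perfect incompressible tree?
\end{quote}

\end{document}
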